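\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{LI}{Linear Independence Conjecture (LI)}
\newtheorem*{FI}{Finite Independence}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\li}{\operatorname{li}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[How often $\pi(x)$ exceeds $\li(x)$]{How often $\pi(x)$ exceeds $\li(x)$: explicit bounds without linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Littlewood proved in 1914 that $\pi(x)-\li(x)$ changes sign infinitely often. Rubinstein and Sarnak showed in 1994 that the set where $\pi(x)>\li(x)$ has logarithmic density about $2.6\cdot10^{-7}$, assuming both the Riemann Hypothesis (RH) and the linear independence of the ordinates of the zeros. Under RH alone the lower logarithmic density has been known to be positive since Wintner's work in 1941. We prove under RH alone that it exceeds $10^{-14}$. We then prove, with no hypothesis, that $\pi(x)-\li(x)$ has at least $2\cdot10^{-13}\log T$ sign changes up to $T$ for all large $T$. The earlier explicit constant, due to Schlage-Puchta, was $\exp(-e^{16.7})$ and required RH.
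\end{abstract}

\maketitle

\section{Introduction}

The only conjecture assumed anywhere in this paper is the Riemann Hypothesis (RH), and our second theorem does not need it. Littlewood \cite{Li14} showed that $\pi(x)>\li(x)$ for arbitrarily large $x$. There are two standard ways to measure how often this happens. One is the lower logarithmic density
\[
\underline{\delta}:=\liminf_{U\to\infty}\frac1U\meas\{1\le u\le U:\ \pi(e^u)>\li(e^u)\}.
\]
The other is the number $V(T)$ of sign changes of $\pi(x)-\li(x)$ in $2\le x\le T$. Our main results are numerical lower bounds for both.

\begin{theorem}\label{thm1}
Assuming RH, we have $\underline{\delta}>10^{-14}$.
\end{theorem}

\begin{theorem}\label{thm2}
Unconditionally, $V(T)\ge 2\cdot10^{-13}\log T$ for all sufficiently large $T$.
\end{theorem}

Wintner \cite{Wi41} proved that RH implies $\underline{\delta}>0$, but we know of no earlier numerical bound under RH alone. Kaczorowski \cite{Ka85} proved that $V(T)\gg\log T$, without a value for the constant. Schlage-Puchta \cite{SP04} obtained on RH the constant $\exp(-e^{16.7})$, which is less than $10^{-7000000}$. We do not prove that the density exists, and Theorem \ref{thm1} falls short of its conjectured value $2.6\cdot10^{-7}$.

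The proof combines Ingham's positive kernel method \cite{In42} with a computation of Best and Trudgian \cite{BT15} on the first $500$ zeros. The additional step is an inequality that turns the size of a smoothed sum over zeros into a bound for the measure of a set, whatever relations the remaining zeros satisfy. The rest of the numerical work can be checked by hand.

\section{Zeros and the explicit formula}

We write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\zeta(s)$, counted with multiplicity, and $\gamma_1\le\gamma_2\le\cdots$ for the positive ordinates. Let $N(t)$ be the number of zeros with $0<\gamma\le t$. Rosser \cite[Theorem 19]{Ro41} proved that, for $t\ge2$,
\begin{equation}\label{rosser}
\Big|N(t)-M(t)-\frac78\Big|\le 0.137\log t+0.443\log\log t+1.588,
\qquad M(t):=\frac{t}{2\pi}\log\frac{t}{2\pi e}.
\end{equation}
Using \eqref{rosser} for $t\ge25$, and $\gamma_2>21$, $\gamma_3>25$ for smaller $t$, we obtain
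\begin{equation}\label{Nupper}
N(t)\le\frac{t}{2\pi}\log\frac{t}{2\pi}\qquad\text{for}\quad t\ge14.
\end{equation}

From now on we assume RH, except where we say otherwise in Section \ref{secthm2}. We need the two constants
\begin{equation}\label{sums}
\sum_\rho\frac1{|\rho|^2}=2+C_0-\log4\pi=0.046191\ldots,
\qquad
\sum_{\gamma>0}\frac1{\gamma^4}=3.7172\ldots\cdot10^{-5},
\end{equation}
where $C_0$ is Euler's constant. They come from the Taylor expansions of $\log\xi(s)$ at $s=0$ and $s=1/2$; see \cite[Section 10.2]{MV07} and \cite{Vo03}.

For $u\ge1$ let
\[
\Delta(u):=\pi(e^u)-\li(e^u),\qquad E(u):=ue^{-u/2}\Delta(u).
\]
By \cite[Theorem 13.2]{MV07} and the explicit formula for $\psi(x)$, if $e^u$ is not a prime power then
\begin{equation}\label{explicit}
E(u)=-1-\sum_\rho\frac{e^{i\gamma u}}{\rho}+O\Big(\frac1u\Big),
\end{equation}
where the series converges boundedly on compact intervals. Its partial sums
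\[
F_X(u):=-\sum_{|\gamma|\le X}\frac{e^{i\gamma u}}{\rho}
\]
also converge in mean square (see \cite{Wi41} or \cite[Section 2]{RS94}):
\begin{equation}\label{B2}
\lim_{X\to\infty}\ \limsup_{U\to\infty}\frac1U\int_1^U|E(u)+1-F_X(u)|^2\,du=0.
\end{equation}
Our task is therefore to show that $F_X(u)$ often exceeds $1$, uniformly in $X$.

\section{The Linear Independence Conjecture}

The distribution of $F_X(u)$ depends on the linear relations among the ordinates. It is expected that there are none.

\begin{LI}
The numbers $\gamma_1,\gamma_2,\ldots$ are linearly independent over $\mathbb{Q}$.
\end{LI}

Under LI the angles $\gamma_ju$ behave like independent uniform random variables. This is how Rubinstein and Sarnak \cite{RS94} obtained the density $2.6\cdot10^{-7}$. Martin and Ng \cite{MN20} proved that the density exists and is positive if sufficiently many ordinates take part in no linear relation at all. No finite computation can verify either hypothesis. The following statement, on the other hand, has been verified by lattice reduction.

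\begin{FI}[Best and Trudgian \cite{BT15}]
If $n_1,\ldots,n_{500}$ are integers, not all zero, with $|n_j|\le10^5$, then
\begin{equation}\label{BT}
n_1\gamma_1+\cdots+n_{500}\gamma_{500}\ne0.
\end{equation}
\end{FI}

\begin{remark}
We use \eqref{BT} only for $|n_j|\le4001$. Conditions of this type were used by Grosswald \cite{Gr72}, Diamond \cite{Di72}, and Anderson and Stark \cite{AS81} to obtain large values of error terms. Note that \eqref{BT} says nothing about the later zeros. Their contribution may be correlated with that of the first $500$, and its mean square is about $0.002$, which is far larger than the density we want to detect. It therefore cannot be discarded by Chebyshev's inequality.
\end{remark}

\section{A Smoothed Sum over Zeros}

Following Ingham, we remove the later zeros with a positive kernel. Let
\[
h(x):=1-5x^2+5|x|^3-|x|^5\quad\text{for } |x|\le1,\qquad h(x):=0\quad\text{for } |x|>1.
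\]
Up to a positive factor, $h$ is the convolution of $\max(1-4x^2,0)$ with itself. Hence there is a function $k(v)\ge0$ with
\begin{equation}\label{kernel}
\int_{-\infty}^\infty k(v)e^{itv}\,dv=h\Big(\frac{t}{800}\Big),
\qquad\text{and in particular}\qquad\int_{-\infty}^\infty k(v)\,dv=1.
\end{equation}
By \eqref{rosser} we have $N(800)<500$. Thus, for $X\ge800$,
\begin{equation}\label{G}
G(u):=\int_{-\infty}^\infty k(v)F_X(u+v)\,dv=\sum_{j=1}^{500}b_j\cos(\gamma_ju+\alpha_j),
\qquad b_j:=\frac{2h(\gamma_j/800)}{|\frac12+i\gamma_j|}\ge0,
\end{equation}
with certain real phases $\alpha_j$. Throughout the paper we put
\[
c:=1.005,\qquad y_+:=\max(y,0).
\]

If $G(u)>1$ then $F_X$ exceeds $1$ somewhere, and this is the usual way of applying \eqref{G}. The next proposition also bounds the measure of the set where it does so.

\begin{prop}\label{prop1}
Let $X\ge10^6$ and $\mathcal{A}_X:=\{u\in\mathbb{R}:F_X(u)>1.0004\}$. Then for every real $u$ we have
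\begin{equation}\label{prop1eq}
\int_{u+v\in\mathcal{A}_X}k(v)\,dv\ \ge\ \frac{(G(u)-c)_+}{28}.
\end{equation}
\end{prop}

The proof, which uses only the number of zeros in intervals, is in Section \ref{secprop1}.

\section{Comparison with Independent Angles}

Let $\theta_1,\ldots,\theta_{500}$ be independent random variables, each uniform on $[0,2\pi]$. Given numbers $0\le a_j\le b_j$, we define
\begin{equation}\label{Z}
Z:=\sum_{j=1}^{500}a_j\cos\theta_j,
\qquad
w(x):=\exp\Big(-\tfrac14\big(52(x-c)-3\big)^2\Big).
\end{equation}
The freedom to decrease the coefficients lets us avoid computing most of them.

\begin{prop}\label{prop2}
For every choice of $0\le a_j\le b_j$ we have
\[
\liminf_{U\to\infty}\frac1U\int_0^U(G(u)-c)_+\,du\ \ge\ \E\big[(Z-c)w(Z)\big]-10^{-25}.
\]
\end{prop}

\begin{proof}
By \eqref{sums} we have $\sum b_j^2<0.0924$, so Cauchy's inequality gives $\sum b_j<7$. Inside the ellipse with foci $\pm7$ and semi-axes $7\cosh(0.1)$ and $7\sinh(0.1)$, the entire function $w$ is bounded by $e^{333}$. By Bernstein's theorem \cite[Theorem 8.2]{Tr13}, there is a real polynomial $p$ of degree at most $4000$ with
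\begin{equation}\label{approx}
|w(x)-p(x)|\le\frac{2e^{333-400}}{e^{0.1}-1}<10^{-27}\qquad\text{for}\quad|x|\le7.
\end{equation}

Choose $\phi_j$ with $b_j\cos\phi_j=a_j$. For each vector of signs $\epsilon=(\epsilon_j)$ let
\[
G_\epsilon(u):=\sum_{j=1}^{500}a_j\cos(\gamma_ju+\alpha_j-\epsilon_j\phi_j).
\]
Since $0\le w\le1$ on the real line and $|G-c|<9$, we have
\begin{equation}\label{minor}
(G-c)_+\ge(G-c)\,w(G_\epsilon)\ge(G-c)\,p(G_\epsilon)-9\cdot10^{-27}.
\end{equation}
The function $(G-c)p(G_\epsilon)$ is a trigonometric polynomial of degree at most $4001$ in each of the angles $\gamma_ju$. By \eqref{BT}, its mean value in $u$ is its constant term, which is
\[
\E\bigg[\Big(\sum_{j=1}^{500}b_j\cos(\theta_j+\epsilon_j\phi_j)-c\Big)p(Z)\bigg].
\]
The average of $b_j\cos(\theta_j+\epsilon_j\phi_j)$ over $\epsilon_j=\pm1$ is $a_j\cos\theta_j$. Hence the average of these mean values over $\epsilon$ is $\E[(Z-c)p(Z)]$. The result follows from \eqref{minor} and one more use of \eqref{approx}.
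\end{proof}

What remains is a large deviation estimate for a sum of independent variables.

\begin{prop}\label{prop3}
There is a choice of $0\le a_j\le b_j$ for which $\E[(Z-c)w(Z)]\ge3\cdot10^{-13}$.
\end{prop}

Large deviations of such sums were studied by Montgomery \cite{Mo80}. We need explicit constants, and obtain them by the saddle point method in Section \ref{secprop3}.

\section{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $X\ge10^6$. The average of the left side of \eqref{prop1eq} over $0\le u\le U$ is
\[
\int_{-\infty}^\infty k(v)\,\frac{\meas(\mathcal{A}_X\cap[v,U+v])}{U}\,dv
=\frac{\meas(\mathcal{A}_X\cap[0,U])}{U}+O\bigg(\int_{-\infty}^\infty k(v)\min\Big(1,\frac{|v|}U\Big)dv\bigg),
\]
and the error term tends to $0$ as $U\to\infty$. Propositions \ref{prop1}, \ref{prop2} and \ref{prop3} therefore give
\[
\liminf_{U\to\infty}\frac{\meas(\mathcal{A}_X\cap[0,U])}{U}\ge\frac{3\cdot10^{-13}-10^{-25}}{28}>1.07\cdot10^{-14}.
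\]
If $u\in\mathcal{A}_X$ and $\Delta(u)\le0$, then $|E(u)+1-F_X(u)|>0.0004$. By \eqref{B2}, the upper density of the set of such $u$ tends to $0$ as $X\to\infty$. We conclude that $\underline{\delta}\ge1.07\cdot10^{-14}$.
\end{proof}

\begin{remark}
Under RH, Chebyshev's function satisfies $(\vartheta(e^u)-e^u)e^{-u/2}=E(u)+O(1/u)$. The same bound therefore holds for the set where $\vartheta(x)>x$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{secthm2}

We consider separately the cases where RH is true and false. In the second case we use Kaczorowski's idea \cite{Ka84,Ka85} of smoothing, without creating sign changes, until one pair of zeros dominates.

\begin{proof}[Proof of Theorem \ref{thm2} if RH is true]
Integrating \eqref{explicit} and using \eqref{sums}, we have, as $u\to\infty$,
\[
\int_u^{u+0.1}E(v)\,dv\le-0.1+\sum_\rho\frac{2}{|\gamma||\rho|}+o(1)\le-0.1+0.093+o(1).
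\]
Thus $\Delta$ is not positive throughout $(u,u+0.1)$ once $u$ is large. Now $\Delta$ is right-continuous and is strictly decreasing between its upward jumps. So the set where $\Delta>0$ is a locally finite union of maximal intervals, and $\Delta<0$ just to the right of each of them. All but finitely many of these intervals have length at most $0.1$. Hence at least $(10\underline{\delta}-o(1))U$ of them lie in $[1,U]$, and $V(e^U)\ge(20\underline{\delta}-o(1))U$. Theorem \ref{thm1} completes this case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} if RH is false]
We show that $V(e^U)\ge U$ for large $U$. For $s=\sigma+it$ with $\sigma>1$ we have
\[
D(s):=\int_1^\infty\Delta(v)e^{-sv}\,dv=\frac{\log\big((s-1)\zeta(s)\big)+g(s)}{s},
\]
where $g(s)$ is holomorphic for $\sigma>1/2$; see \cite[Section 15.1]{MV07}. Let $\rho^*=\beta^*+i\gamma^*$ be a zero with $\beta^*>1/2$ and $\gamma^*>0$. We fix, in this order,
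\begin{itemize}
\item $\sigma_0\in(1/2,\beta^*)$, not the real part of a zero;
\item $0<\eta\le1/16$ with $2\eta{\gamma^*}^2<\beta^*-\sigma_0$;
\item $R>\gamma^*$, not the ordinate of a zero, with $\eta R^2\ge4$.
\end{itemize}
For $U/4\le u\le U/2$ and $\kappa:=\eta U$, let
\begin{equation}\label{H}
H(u):=\frac1{\sqrt{2\pi\kappa}}\int_1^\infty\Delta(v)e^{-(u-v)^2/2\kappa}\,dv
=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}D(s)e^{us+\kappa s^2/2}\,ds.
\end{equation}
We move the part of the contour with $|t|\le R$ to the line $\sigma=\sigma_0$, making a horizontal cut leftwards from each zero that we meet. The parts with $|t|\ge R$ contribute $o(1)$, by the choice of $R$. The logarithm jumps by $2\pi i$ across the cut from each zero, so
\[
H(u)=-\sum_{\substack{\beta>\sigma_0\\|\gamma|<R}}\int_{\sigma_0+i\gamma}^{\rho}e^{us+\kappa s^2/2}\,\frac{ds}s+O\big(e^{\sigma_0u+\kappa\sigma_0^2/2}\big).
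\]
This is a finite sum. By Laplace's method at the endpoint $\rho$, each integral equals
\[
(1+o(1))\,\frac{e^{u\rho+\kappa\rho^2/2}}{\rho(u+\kappa\rho)}
\]
uniformly in $u$ as $U\to\infty$. Writing $u=xU$, we see that its modulus has order $U^{-1}e^{U\ell_\rho(x)}$, where
\[
\ell_\rho(x):=\beta x+\tfrac12\eta(\beta^2-\gamma^2).
\]

Distinct zeros with $\gamma>0$ give distinct linear functions $\ell_\rho$. By the choice of $\eta$, we also have $\ell_{\rho^*}(x)>\sigma_0x+\eta\sigma_0^2/2$ for $1/4\le x\le1/2$. Hence $[1/4,1/2]$ contains finitely many disjoint closed intervals, of total length at least $0.24$, on each of which a single pair $\rho,\overline{\rho}$ dominates the other zeros and the error term. When $x$ is in such an interval,
\[
H(u)=A(u)\big(\cos\Phi(u)+o(1)\big),
\]
where $A(u)\to\infty$ uniformly, and $\Phi(u)=\gamma u+\kappa\beta\gamma+O(1)$ is continuous. Since $\gamma>14$ and $0.24\cdot14/\pi>1$, the function $H$ passes between values above $1$ and values below $-1$ at least $U$ times, if $U$ is large.

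For $v\ge U$ we have $(u-v)^2/2\kappa\ge2v$ and $\Delta(v)\ll e^v$. Restricting the first integral in \eqref{H} to $v\le U$ therefore changes $H(u)$ by $o(1)$. It follows that
\[
\int_1^U\Delta(v)e^{-v^2/2\kappa}e^{uv/\kappa}\,dv
\]
has at least $U$ real zeros $u$. By Laguerre's form of Descartes' rule of signs \cite[Part V, Chapter 1]{PS76}, the number of these zeros is at most the number of sign changes of $\Delta$ in $[1,U]$.
\end{proof}

\section{Proof of Proposition \ref{prop1}}\label{secprop1}

\begin{proof}[Proof of \eqref{prop1eq}]
Put $T_0=10^6$ and write $F_X=F_{T_0}+F'$. By \eqref{Nupper} and partial summation, with $L=\log(T_0/2\pi)$,
\begin{equation}\label{low}
|F_{T_0}(u)|\le2\sum_{0<\gamma\le T_0}\frac1\gamma\le\frac1\pi\Big(L+\frac{L^2}2\Big)<27.
\end{equation}
For $\gamma>T_0$ we have $N(\gamma+800)-N(\gamma-800)\le256\log\gamma$ by \eqref{rosser}. We expand the square, and use \eqref{kernel} and $2/(\gamma\gamma')\le\gamma^{-2}+\gamma'^{-2}$, to get
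\[
\int_{-\infty}^\infty k(v)F'(u+v)^2\,dv\le2\sum_{\substack{\gamma,\gamma'>T_0\\|\gamma-\gamma'|<800}}\frac1{\gamma\gamma'}
\le512\sum_{\gamma>T_0}\frac{\log\gamma}{\gamma^2}.
\]
By \eqref{Nupper}, the last sum is at most $\frac1\pi\int_{T_0}^\infty t^{-2}\log^2t\,dt<7.02\cdot10^{-5}$. Therefore
\begin{equation}\label{high}
\int_{-\infty}^\infty k(v)F'(u+v)^2\,dv<0.036.
\end{equation}

Let $m$ be the left side of \eqref{prop1eq}. By \eqref{G}, \eqref{low}, \eqref{high} and Cauchy's inequality,
\begin{align*}
G(u)-1.0004&\le\int_{u+v\in\mathcal{A}_X}k(v)\big(F_X(u+v)-1.0004\big)\,dv\\
&\le26m+\sqrt{0.036\,m}\ \le\ 28m+0.0045.
\end{align*}
Since also $m\ge0$, this proves \eqref{prop1eq}.
\end{proof}

\section{Proof of Proposition \ref{prop3}}\label{secprop3}

We treat the first ten zeros individually, using the rounded values in the table below. The numbers $x_j$ are exact and satisfy $x_j\le52b_j$. The functions $I_0$ and $I_1$ are the modified Bessel functions, and
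\[
\mu(x):=\frac{xI_1(x)}{I_0(x)},\qquad\nu(x):=x^2-\mu(x)-\mu(x)^2
\]
are the first two derivatives of $\log I_0(xz)$ at $z=1$.
\[
\begin{array}{r|c|c|c|c|c|c}
j&\gamma_j&b_j&x_j&\log I_0(x_j)&\mu(x_j)&\nu(x_j)\\\hline
1&14.134725&0.14119&7.3&5.4056&6.7798&0.545\\
2&21.022040&0.09479&4.9&3.2155&4.3660&0.582\\
3&25.010858&0.07957&4.1&2.5115&3.5558&0.611\\
4&30.424876&0.06527&3.3&1.8314&2.7388&0.650\\
5&32.935062&0.06023&3.1&1.6667&2.5331&0.661\\
6&37.586178&0.05265&2.7&1.3459&2.1198&0.677\\
7&40.918719&0.04827&2.5&1.1908&1.9125&0.680\\
8&43.327073&0.04552&2.3&1.0401&1.7052&0.677\\
9&48.005151&0.04095&2.1&0.8946&1.4984&0.666\\
10&49.773832&0.03945&2.0&0.8240&1.3955&0.657
\end{array}
\]
For the other zeros we need only the two bounds
\begin{equation}\label{rest}
\sum_{j>10}b_j^2>0.0227,\qquad\sum_{j>10}b_j^4<1.5\cdot10^{-5}.
\end{equation}

\begin{proof}[Proof of \eqref{rest}]
The table gives $\sum_{j\le10}\gamma_j^{-4}>3.6237\cdot10^{-5}$. Since $b_j\le2/\gamma_j$, the second bound follows from \eqref{sums}.

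For the first bound, let $f(x):=(1-h(x)^2)/x^2$. Then $f(x)=x^{-2}$ for $x\ge1$, while for $0\le x\le1$
\[
f(x)=(5-5x+x^3)(1+h(x))=10-10x-25x^2+52x^3-25x^4-10x^5+10x^6-x^8.
\]
Both factors are positive and decreasing, so $f$ decreases on $[0,\infty)$ from $10$ to $0$. Direct integration gives
\[
\int_0^\infty f(x)\,dx=\frac{335}{63},\qquad\int_0^\infty f(x)\log x\,dx=-5.8861\ldots.
\]
By \eqref{rosser}, and since $M(t)\ge-1$, we have $N(800x)\le M(800x)+4.23+0.21(\log x)_+$ for all $x>0$. Hence
\[
\sum_{\gamma>0}f\Big(\frac\gamma{800}\Big)=-\int_0^\infty N(800x)f'(x)\,dx
\le\frac{800}{2\pi}\int_0^\infty f(x)\log\frac{800x}{2\pi}\,dx+42.5<2575.
\]
By \eqref{sums} and \eqref{G} it follows that
\[
\sum_{j}b_j^2\ge\sum_{\gamma>0}\frac4{|\rho|^2}-\frac4{800^2}\sum_{\gamma>0}f\Big(\frac\gamma{800}\Big)>0.09238-0.01610.
\]
The table gives $\sum_{j\le10}b_j^2<0.05356$, and the first bound follows.
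\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
For $j>10$ we put $x_j=52\lambda b_j$, where $0<\lambda\le1$ will be chosen shortly. We take $a_j=x_j/52$ for all $j$. Since the zeros of $I_0$ are purely imaginary,
\begin{equation}\label{product}
\E\,e^{52zZ}=\prod_jI_0(x_jz)=\prod_n(1+v_nz^2),\qquad v_n>0.
\end{equation}
The $v_n$ that come from the factor $I_0(x_jz)$ have sum $x_j^2/4$, and their squares have sum $x_j^4/32$. Put $p_n:=v_n/(1+v_n)$. At $z=1$, the logarithm of \eqref{product} and its first two derivatives are
\begin{equation}\label{cumulants}
K=-\sum_n\log(1-p_n),\qquad\mu=\sum_n2p_n,\qquad\nu=\sum_n2p_n(1-2p_n).
\end{equation}
We use a subscript $0$ for the contribution of $j\le10$. We use a subscript $1$, or a dash on the sum, for the contribution of $j>10$. From the table,
\begin{equation}\label{firstten}
K_0>19.92,\qquad28.60<\mu_0<28.61,\qquad6.39<\nu_0<6.42.
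\end{equation}

By \eqref{rest} we always have $\sum'v_n^2<3.43$. When $\lambda=1$ we also have $\sum'v_n>15.3$, and then Cauchy's inequality gives
\[
\mu_1\ge\frac{2(\sum'v_n)^2}{\sum'v_n+\sum'v_n^2}>24.9.
\]
By continuity we may therefore choose $\lambda$ so that
\begin{equation}\label{saddle}
\mu=52c+1=53.26,\qquad\text{and hence}\qquad24.65<\mu_1<24.66.
\end{equation}
Let $\overline{p}:=\sum'p_n^2/\sum'p_n$. The function $p/(1-p)^2$ is convex and increasing on $[0,1)$, so Jensen's inequality gives
\[
\frac{\mu_1}2\cdot\frac{\overline{p}}{(1-\overline{p})^2}\le{\sum}'p_n\cdot\frac{p_n}{(1-p_n)^2}={\sum}'v_n^2<3.43.
\]
Thus $\overline{p}<0.19$. By \eqref{cumulants} we have $\nu_1=\mu_1(1-2\overline{p})$, $4\sum p_n^2=\mu-\nu$ and $K_1\ge\mu_1/2$. With \eqref{firstten} and \eqref{saddle}, these give
\begin{equation}\label{parameters}
\nu_1>15.28,\qquad{\sum}'p_n^2<2.4,\qquad21.6<\nu<31.1,\qquad\sum p_n^2<8,\qquad K>32.24.
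\end{equation}

Let $\E^*$ denote expectation with the weight $e^{52Z-K}$. The $\theta_j$ remain independent under this weight. Put $W:=52Z-\mu$ and $\varphi(\tau):=\E^*e^{i\tau W}$. Since $52(Z-c)=W+1$, it follows from \eqref{Z} that
\begin{equation}\label{tilt}
\E[(Z-c)w(Z)]=\frac{e^{K-\mu-1}}{52}\,J,
\end{equation}
where
\begin{equation}\label{J}
J:=\E^*\big[(1+W)e^{-W^2/4}\big]=\frac1{\sqrt\pi}\int_{-\infty}^\infty(1-2i\tau)\varphi(\tau)e^{-\tau^2}\,d\tau.
\end{equation}

By \eqref{product},
\[
\varphi(\tau)=e^{-i\mu\tau}\prod_n\big(1+p_n(2i\tau-\tau^2)\big).
\]
The $n$-th factor has squared modulus $1-2p_n(1-2p_n)\tau^2+p_n^2\tau^4$. We apply $1+y\le e^y$, first to all the factors, and then only to those with $j>10$. In the second case the remaining factors form a characteristic function, which has modulus at most $1$. By \eqref{parameters} we obtain
\begin{equation}\label{modulus}
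|\varphi(\tau)|\le e^{-\nu\tau^2/2+4\tau^4}\qquad\text{and}\qquad|\varphi(\tau)|\le e^{-7.6\tau^2+1.2\tau^4}.
\end{equation}
The $n$-th factor is also the product of $1+i\tau/\omega$ over the two numbers $\omega=1\pm iv_n^{-1/2}$. Summing over these numbers in conjugate pairs, we have $\sum\omega^{-1}=\sum|\omega|^{-2}=\mu$ and $\sum\omega^{-2}=-\nu$. Since $|\omega+i\tau|\ge1$, we get
\[
\Big|\frac{\varphi'}{\varphi}(\tau)+\nu\tau\Big|=\bigg|\sum_\omega\frac{\tau^2}{\omega^2(\omega+i\tau)}\bigg|\le\mu\tau^2.
\]
Integrating the derivative of $\varphi(\tau)e^{\nu\tau^2/2}$ and using \eqref{modulus}, we conclude that
\begin{equation}\label{gauss}
\big|\varphi(\tau)-e^{-\nu\tau^2/2}\big|\le\frac\mu3|\tau|^3e^{-\nu\tau^2/2+4\tau^4}.
\end{equation}

Replacing $\varphi(\tau)$ by $e^{-\nu\tau^2/2}$ in \eqref{J} gives the main term $(1+\nu/2)^{-1/2}>0.245$. We now bound the resulting error in the integral. By \eqref{gauss} and Cauchy's inequality, the range $|\tau|\le0.8$ contributes at most
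\[
\frac\mu3\int_{-\infty}^\infty|\tau|^3\sqrt{1+4\tau^2}\,e^{-9.24\tau^2}\,d\tau
\le\frac{53.26}{3\cdot9.24^2}\sqrt{1+\frac8{9.24}}<0.285.
\]
For $|\tau|>0.8$ we estimate $\varphi$ and the Gaussian separately. The exponents in \eqref{modulus} are convex in $\tau^2$, so it is enough to evaluate them at the endpoints of each range.
\begin{itemize}
\item If $0.8\le|\tau|\le1.4$, the first bound in \eqref{modulus} gives $|\varphi(\tau)|e^{-\tau^2}\le e^{-5.9}$. The contribution is less than $0.01$.
\item If $1.4\le|\tau|\le2.4$, the second bound gives $|\varphi(\tau)|e^{-\tau^2}\le e^{-9.7}$. The contribution is less than $0.001$.
\item If $|\tau|\ge2.4$, we use $|\varphi(\tau)|\le1$. The contribution is at most $2.05e^{-5.76}<0.0065$.
\end{itemize}
The Gaussian contributes less than $0.0005$ on $|\tau|>0.8$. Altogether,
\[
J>0.245-\frac{0.303}{\sqrt\pi}>0.07.
\]
Finally, $K-\mu-1>-22.02$ by \eqref{saddle} and \eqref{parameters}. Hence \eqref{tilt} gives
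\[
\E[(Z-c)w(Z)]>\frac{0.07\,e^{-22.02}}{52}>3\cdot10^{-13}.\qedhere
\]
\end{proof}

\end{document}
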